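\documentclass[11pt]{article}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Mat}{\mathbb M}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\rd}{\mathrm d}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pa}{\partial}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Oc}{\mathcal O}
\newcommand{\ff}{\mathfrak f}
\newcommand{\bt}{\boldsymbol t}
\newcommand{\eps}{\varepsilon}
\newcommand{\od}{\mathrm{od}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\cOm}{\overline\Omega}
\newcommand{\cSi}{\overline\Sigma}
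\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks

\begin{document}
\title{Global linearisation of the non-commutative nonlinear Schr\"odinger
and modified Korteweg--de Vries hierarchy over Hermitian algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the Banach $*$-algebras over which the non-commutative nonlinear
Schr\"odinger and modified Korteweg--de Vries hierarchy can be solved for all
time. Fix a unital Banach $*$-algebra $A$ and a member of order at least two,
focusing or defocusing. We prove that every datum in $H^\infty(\R;A)$ generates
a global solution if and only if $A$ is Hermitian, that is, its self-adjoint
elements have real spectrum. In that case every solution is a Grassmannian flow
for all time. It is recovered from a linear integral equation of Marchenko type,
whose data obey the linear dispersion equation. Blower and Malham obtained such
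a linearisation for matrix-valued fields generated by prescribed Hankel
scattering data. Our argument also applies without decay. It solves every
non-negative order member globally for smooth bounded data in any $C^*$-algebra,
with bounds independent of the algebra. It also solves the cubic Schr\"odinger
equation globally in the Wiener algebra of almost periodic functions, for data
with three derivatives in that algebra. In place of traces and determinants we
use a Fredholm alternative over Hermitian algebras, and a vanishing lemma which
treats both signs at once.
\end{abstract}

\section{Introduction}\label{sec:intro}
We prove that a member of the non-commutative nonlinear Schr\"odinger and
modified Korteweg--de Vries hierarchy, of order two or more and with
coefficients in a Banach $*$-algebra $A$, is globally solvable for all data in
$H^\infty(\R;A)$ precisely when $A$ is Hermitian. We also prove that each
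solution is then a Grassmannian flow which never leaves its initial coordinate
patch, so that one linear integral equation delivers it at any time.
Our starting point is the main result of Blower and Malham~\cite{BM}. They built
on P\"oppe's calculus of Hankel operators~\cite{Poppe} and its development in
Doikou, Malham and Stylianidis~\cite{DMS} and Malham~\cite{Malham}. They showed
that at each order exactly one odd polynomial field is linearised by the
dispersion equation and their Marchenko equation, and that this field is the
Lax hierarchy member. Their solutions are matrix-valued, and are generated from
given Hilbert--Schmidt scattering data rather than from an arbitrary initial
datum. Their solvability statement holds while a regularised determinant stays
non-zero. The polynomial fields, however, make sense in every algebra. It is
thus natural to ask over which algebras a linearisation captures all solutions
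for all time.

The method runs as follows. With $\eps=-1$ (focusing) or $\eps=1$ (defocusing),
and $q$ an $A$-valued function, put
\begin{equation}\label{eq:block}
Q=\begin{pmatrix}0&q\\ \eps q^*&0\end{pmatrix},\qquad
\sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\end{equation}
The order two member, for instance, is
$\ii\pa_tq=\pa^2q-2\eps\,qq^*q$, where $\pa=\pa_x$. To the initial datum we
attach the small solution $R=R(\lambda)$ of the Riccati equation
\begin{equation}\label{eq:riccati}
\pa R=\ii\lambda\sigma R-Q+RQR .
\end{equation}
It exists outside a neighbourhood of the real axis whose width decreases like
$|\lambda|^{1-n}$. For the member of order $n$ we let
$P=\ee^{\ii t\lambda^n\sigma}R$, and we seek a factorisation
\[
M=(1+P)E,
\]
with $E$ holomorphic inside the neighbourhood, $M$ holomorphic outside, and both
equal to $1$ at infinity. This is a linear integral equation for $(E,M)$, and
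$Q(t)$ is read off from the coefficient of $\lambda^{-1}$ in $M$.

The difficulty is to solve this linear equation for every $t$. A general algebra
carries no trace. There are then no scalar conserved energies and no
tau-function, and the integral operator is not compact. Up to a small error,
though, the operator has finite rank \emph{over the algebra}. Its invertibility
thus reduces to that of a finite matrix with entries in the algebra. When the
algebra is Hermitian, such a matrix can be tested in Hilbert space
representations, and there we prove a vanishing lemma. When the algebra is not
Hermitian, a single non-real spectral value lets us embed a singular soliton of
the unreduced scalar system, and global existence fails.

Soliton equations in operator algebras go back to Marchenko~\cite{Marchenko};
see also Aden and Carl~\cite{AC} and Carillo and Schiebold~\cite{CS}. The
emphasis there is on explicit solutions and algebraic structure, as it is in the
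recent work of Takasaki~\cite{Takasaki} and Zhang, Li and Shen~\cite{ZLS}. For
decaying scalar or matrix data, the Cauchy problem is the subject of classical
inverse scattering; see Ablowitz \textit{et al.}~\cite{AKNS}, Beals and
Coifman~\cite{BC} and Zhou~\cite{Zhou}. For scalar data the orders two and three
are well-posed in $H^s(\R)$ for $s>-1/2$, by Harrop-Griffiths, Killip and
Vi\c{s}an~\cite{HKV}. The work closest to ours is that of Kotani, Wang, Xu and
Zhang~\cite{KWXZ}. Following Segal and Wilson~\cite{SW} and
Kotani~\cite{Kotani}, they construct the \emph{scalar} flows of order at most
$n$, for both signs, on classes containing $W^{2n+1,\infty}(\R)$. They also
prove global well-posedness of the cubic equation in the modulation space
$M^5_{\infty,1}$. They obtain invertibility from a tau-function and uniform
bounds from compactness, and neither tool is available here.
Klaus~\cite{Klaus} solves the scalar defocusing cubic equation globally in
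$M^{\infty,1}$. This space contains all absolutely convergent sums of plane
waves, but, as he points out, his theorem does not assert that absolute
convergence persists. In the algebra of such sums, Oh proved local
well-posedness~\cite{Oh1}, and global existence for a class of limit periodic
defocusing data~\cite{Oh2}. We know of no earlier global theory over
infinite-dimensional non-commutative algebras for general data, nor of a
characterisation of the admissible algebras.

Several of our tools are borrowed. The narrowing contours, and the correction of
the symbol by a function holomorphic near the real axis, come
from~\cite{Kotani,KWXZ}. The dressing computation is that of Zakharov and
Shabat~\cite{ZS}. Pairing a null solution with its reflection is the standard
start of a vanishing lemma~\cite{Zhou}. For the evolution of matrix Weyl
functions see Fritzsche \textit{et al.}~\cite{FKRS}; the Liouville argument that
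we use for uniqueness is modelled on Bennewitz~\cite{Bennewitz}. Testing
invertibility in $*$-representations is a classical use of
symmetry~\cite{Rickart}.

In brief, the new results are these. We:
\begin{enumerate}
\item[(i)] Show that global solvability in $H^\infty(\R;A)$ of any one member of
order at least two, with either sign, is equivalent to $A$ being Hermitian;
\item[(ii)] Linearise all these solutions for all time, and prove uniqueness and
continuous dependence;
\item[(iii)] Solve all members of non-negative order for smooth bounded data in
an arbitrary $C^*$-algebra, with bounds which in particular do not depend on
matrix size;
\item[(iv)] Prove that the cubic Schr\"odinger equation, of either sign,
preserves absolute convergence of $\sum c_\xi\ee^{\ii\xi x}$ for all time,
provided $\sum(1+|\xi|)^3|c_\xi|<\infty$ initially.
\end{enumerate}
We do not treat negative orders or data of low regularity.

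Section~\ref{sec:prelim} sets up the algebras, the contours and the linear
equations. Section~\ref{sec:lax} defines the hierarchy and matches it with that
of~\cite{BM}. Section~\ref{sec:examples} gives examples, among them the singular
soliton. The main results are stated in Section~\ref{sec:global} and proved
there in eight steps. Section~\ref{sec:conclusion} lists some open questions.

\section{Hermitian algebras, Cauchy integrals and the Marchenko equation}
\label{sec:prelim}
This section collects the objects used in the proof. An integer $n\geqslant2$
and a sign $\eps=\pm1$ are fixed throughout.

\subsection{Hermitian algebras and systems}
Our Banach $*$-algebras are complex and unital, with $\|1\|=1$ and isometric
involution. A \emph{representation} is a unital $*$-homomorphism $\varpi$ into
the bounded operators on a Hilbert space $H$. It is automatically contractive.
An algebra is \emph{Hermitian} if each self-adjoint element has real spectrum.
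By Shirali and Ford~\cite{SF} this is equivalent to symmetry, meaning that
$1+b^*b$ is always invertible. We use two published facts about a Hermitian
algebra $B$. First, the matrix algebras $\Mat_N(B)$ are Hermitian
(Leptin~\cite{Leptin}). Second, for each proper left ideal of $B$ there is a
state $\varphi$ with $\varphi(b^*b)=0$ for all $b$ in the ideal
(Rickart~\cite[Sec.~4.7]{Rickart}).

\begin{lemma}[Testing in representations]\label{lem:test}
Let $B$ be Hermitian and $\mathsf m\in\Mat_N(B)$. If $\varpi(\mathsf m)$ is
injective on $H^N$ for every representation $\varpi$ of $B$, then $\mathsf m$ is
left invertible.
\end{lemma}
\begin{proof}
Otherwise $\Mat_N(B)\mathsf m$ is a proper left ideal, so some state vanishes on
$\mathsf m^*\mathsf m$. In its Gelfand--Naimark--Segal representation,
$\mathsf m$ annihilates the cyclic vector. Every representation of $\Mat_N(B)$
is equivalent to a representation of $B$ applied entrywise, and we have a
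contradiction.
\end{proof}

It is convenient to absorb the variable $x$ into the algebra.

\begin{definition}[System]
A \emph{system} consists of a Banach $*$-algebra $B$, a strongly continuous
group $(\alpha_x)_{x\in\R}$ of isometric $*$-automorphisms with generator $\pa$,
and an $\alpha$-invariant element $\sigma=\sigma^*=\sigma^{-1}$ of norm one.
An element is \emph{even} if it commutes with $\sigma$, and \emph{odd} if it
anticommutes with $\sigma$. We write $b=b^\ev+b^\od$ and
$p_\pm=(1\pm\sigma)/2$. The domain of $\pa^m$, with the norm
$\|b\|_m=\sum_{j\leqslant m}\|\pa^jb\|$, is denoted $B^m$. The phase spaces are
\[
X^m\coloneqq\{Q\in B^m\colon Q\text{ odd},\ Q^*=\eps Q\},\qquad
X^\infty\coloneqq\bigcap_mX^m .
\]
\end{definition}
Mollification along $\alpha$ shows that $X^\infty$ is dense in $X^m$.

\begin{example}[Decaying system]\label{ex:BA}
Let $A$ be a Banach $*$-algebra. Norm $\Mat_2(A)$ by the largest row or column
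sum of the norms of the entries. With $\sigma$ as in~\eqref{eq:block}, set
\[
B_A\coloneqq\operatorname{span}\{1,\sigma\}\oplus(L^2\cap C_0)(\R;\Mat_2(A)),
\qquad \|c+f\|=\|c\|+\|f\|_\infty+\|f\|_{L^2},
\]
and let $\alpha$ act by translation. Through~\eqref{eq:block}, $X^\infty$ is the
space $H^\infty(\R;A)$ of smooth $q$ whose derivatives of all orders
$j\geqslant0$ are square-integrable in norm. If $A$ is Hermitian, then so is
$B_A$. Indeed, let $b=c+f$ be self-adjoint and $z\notin\R$. Then $b(x)-z$ is
invertible for each $x\in\R\cup\{\infty\}$, so its inverse is bounded and
continuous. Hence $(b-z)^{-1}-(c-z)^{-1}=-(b-z)^{-1}f(c-z)^{-1}$ lies in
$L^2\cap C_0$.
\end{example}

\begin{definition}[Regular system]\label{def:regular}
A system is \emph{regular} in each of the following cases:
\begin{enumerate}
\item[(D)] $B=B_A$ with $A$ Hermitian;
\item[(C)] $B$ is a $C^*$-algebra;
\item[(S)] $B$ is any Hermitian algebra, and $n=2$.
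\end{enumerate}
\end{definition}

\subsection{Cauchy integrals}
Write $\jp\lambda=(1+|\lambda|^2)^{1/2}$. Given $\kappa\geqslant1$, let
$h(\xi)=\kappa\jp\xi^{1-n}$, and for $c>0$ set
\[
\Omega_c\coloneqq\{|\Im\lambda|<c\,h(\Re\lambda)\},\qquad
\Sigma_c\coloneqq\{|\Im\lambda|>c\,h(\Re\lambda)\}.
\]
Let $\Gamma_c$ be the positively oriented boundary of $\Omega_c$, and put
\[
\Cc_c[f](\lambda)\coloneqq\frac1{2\pi\ii}\int_{\Gamma_c}
\frac{f(s)}{s-\lambda}\,\rd s .
\]
A function is holomorphic on a closed set if it is so on a neighbourhood. It
\emph{decays} if it is $O(|\lambda|^{-p})$ at infinity for some $p>0$. It has
\emph{finite order} if it is $O(\exp|\lambda|^p)$ for some $p$.

\begin{lemma}[Cauchy estimates]\label{lem:cauchy}
The following hold for functions with values in any Banach space.
\begin{enumerate}
\item[(i)] If $0<\delta<c$ and $\lambda\in\cOm_{c-\delta}\cup\cSi_{c+\delta}$,
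then
\[
\int_{\Gamma_c}\frac{\jp s^{-p}}{|s-\lambda|}\,|\rd s|\leqslant
\begin{cases}C\jp\lambda^{-p}\log(2+|\lambda|),&0<p\leqslant1,\\
C\jp\lambda^{-1},&p>1.\end{cases}
\]
\item[(ii)] If $G$ and $F$ are holomorphic and decay on $\cOm_c$ and $\cSi_c$
respectively, then $\Cc_c[G-F]$ equals $G$ in $\Omega_c$ and $F$ in $\Sigma_c$.
\item[(iii)] A holomorphic function of finite order on $\cOm_c$, or on a closed
horizontal strip, is bounded if it is bounded on the boundary.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Since $h$ is Lipschitz,
$|s-\lambda|\geqslant c_0\bigl(|\Re(s-\lambda)|+h(\Re\lambda)\bigr)$ with
$c_0>0$. This settles the case of bounded $\lambda$. For large $\lambda$ it shows
that the range $|\lambda|/2\leqslant|s|\leqslant2|\lambda|$ contributes
$O(|\lambda|^{-p}\log|\lambda|)$. Elsewhere we use
$|s-\lambda|\geqslant\frac12\max(|s|,|\lambda|)$. (ii) This is Cauchy's formula
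on truncated domains; the contributions of the truncating arcs tend to zero.
(iii) This is the Phragm\'en--Lindel\"of principle for subdomains of a strip.
\end{proof}

\subsection{The linear dispersion equation}
Put $J=1$ if $\eps=-1$ and $J=\sigma$ if $\eps=1$. For a $B$-valued function of
$\lambda$, set $b^\sharp(\lambda)\coloneqq Jb(\bar\lambda)^*J$. For odd $b$, the
identity $b^\sharp=-b$ says that $b(\bar\lambda)^*=\eps b(\lambda)$.

\begin{definition}[Admissible scattering data]
An odd holomorphic function $R\colon\Sigma_{1/2}\to B$ is \emph{admissible} if
$\|R\|\leqslant\frac12$, $R=O(\lambda^{-1})$ and $R^\sharp=-R$. When $\eps=1$ we
also require, for each representation $\varpi$, that $\varpi(R)$ extends to a
holomorphic function of norm at most one on the upper half-plane.
\end{definition}
If $R$ is admissible, then so is $\tau R$ for $-1\leqslant\tau\leqslant1$.
For $\bt=(t_0,\ldots,t_n)\in\R^{n+1}$ we write $\pa_k=\pa/\pa t_k$ and
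\[
\theta_k\coloneqq\tfrac{\ii}2\lambda^k,\qquad
\theta\coloneqq\sum_{k=0}^nt_k\theta_k,\qquad
P\coloneqq\ee^{\theta\sigma}R\,\ee^{-\theta\sigma}=\ee^{2\theta\sigma}R .
\]
Then $\pa_kP=(-\ii\sigma)^{k-1}\pa_1^kP$. This is the linear dispersion equation
of~\cite[Sec.~2.3]{BM}, whose $\mathcal I$, $x$ and $-\mu_kt$ are our $-\sigma$,
$t_1$ and $t_k$. Since $|\Re\theta|\leqslant C|\Im\lambda|\jp\lambda^{n-1}$, the
functions $\ee^{\pm\theta\sigma}$ are bounded on $\cOm_3$, locally uniformly in
$\bt$. Hence $P=O(\lambda^{-1})$ on $\cOm_3\cap\cSi_1$. With
$\Xi\coloneqq(1-R^2)^{-1}$ we also have
\begin{equation}\label{eq:Pid}
P^2=R^2,\qquad P^\sharp=-P,\qquad(1+P)^{-1}=\Xi\,(1-P).
\end{equation}

\subsection{The Marchenko equation}
Our linear equation is written in the spectral variable. It plays the role that
the Hankel equation plays in~\cite{BM}. Let $\Gamma=\Gamma_1\cup\Gamma_3$. The
unknown is a bounded continuous function $Z$ on $\Gamma$, called $E$ on
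$\Gamma_1$ and $M$ on $\Gamma_3$. For a constant $b$, the \emph{Marchenko
equation} $(\id+\Kc)Z=b$ is
\begin{equation}\label{eq:march}
E=b-\Cc_3\bigl[(1+P)^{-1}PM\bigr],\qquad M=b-\Cc_1[PE].
\end{equation}
The first identity is imposed on $\Gamma_1$ and the second on $\Gamma_3$, so no
integral is singular. The unknown takes values in $B$, or in the Hilbert space
of a representation, which we then suppress from the notation.

\begin{definition}[Riemann--Hilbert pair]
A \emph{pair for $P$ with value $b$} consists of holomorphic functions $E$ on
$\cOm_2$ and $M$ on $\cSi_2$, such that $E-b$ and $M-b$ decay and $M=(1+P)E$ on
$\Gamma_2$.
\end{definition}
The relation $M=(1+P)E$ continues $M$ to $\Sigma_{1/2}$, and $E$ to an entire
function. The decay persists on $\cSi_1$ and $\cOm_3$ respectively.

\begin{lemma}[Pairs and Marchenko solutions]\label{lem:pairs}
Let $R$ be admissible.
\begin{enumerate}
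\item[(i)] A pair with value $b$ satisfies the two identities~\eqref{eq:march}
throughout $\Omega_3$ and $\Sigma_1$ respectively.
\item[(ii)] Conversely, use~\eqref{eq:march} to extend a solution of the
Marchenko equation to $\Omega_3$ and $\Sigma_1$. Then $G\coloneqq M-(1+P)E$ and
$F\coloneqq(1-P)G$ continue to a pair for $-P$ with value $0$. If this pair
vanishes, then $(E,M)$ is a pair for $P$ with value $b$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Apply Lemma~\ref{lem:cauchy}(ii), noting that $M-E=PE=(1+P)^{-1}PM$.
(ii) By Lemma~\ref{lem:cauchy}(i), $E-b$ decays on $\cOm_{5/2}$ and $M-b$ decays
on $\cSi_{3/2}$. Move the contours in~\eqref{eq:march} from $\Gamma_1$ to
$\Gamma_{5/2}$, and from $\Gamma_3$ to $\Gamma_{3/2}$. Near $\Gamma_2$ the
residue theorem gives
\[
G=b-E-\Cc_{5/2}[PE],\qquad
(1+P)^{-1}G=M-b+\Cc_{3/2}\bigl[(1+P)^{-1}PM\bigr].
\]
The right-hand sides are holomorphic and decay on $\cOm_2$ and $\cSi_2$
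respectively. Finally $F=(1-R^2)(1+P)^{-1}G$ by~\eqref{eq:Pid}.
\end{proof}

\section{Non-commutative Lax hierarchy}\label{sec:lax}
The material in this section is standard, and uses no symmetry of $Q$. For odd
$Q$ put $U\coloneqq\theta_1\sigma+Q$. Let $R$ be odd and $\Psi=1+R$. Separating
even and odd parts, we see that
\begin{equation}\label{eq:psi}
\pa\Psi=D\Psi-\Psi U
\end{equation}
holds with some even $D$ exactly when $R$ solves~\eqref{eq:riccati}, and then
$D=\theta_1\sigma+RQ$. The Riccati equation has a unique formal solution
$\hat R=\sum_{j\geqslant1}R_j\lambda^{-j}$, given by
\[
R_1=-\ii\sigma Q,\qquad
R_{j+1}=-\ii\sigma\Bigl(\pa R_j-\sum_{a+b=j}R_aQR_b\Bigr).
\]
Thus $R_j$ is odd, and is a polynomial in $\sigma,Q,\ldots,\pa^{j-1}Q$. We write
$S_m\coloneqq\sum_{j\leqslant m}R_j\lambda^{-j}$. If $Q^*=\eps Q$, then
$R\mapsto-R^\sharp$ preserves~\eqref{eq:riccati}, and so $S_m^\sharp=-S_m$.

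The series $W\coloneqq(1+\hat R)^{-1}\sigma(1+\hat R)
=\sum_{j\geqslant0}W_j\lambda^{-j}$ satisfies
\begin{equation}\label{eq:W}
W_0=\sigma,\qquad W^2=1,\qquad\pa W=[U,W].
\end{equation}
These conditions determine it. Indeed the third gives $W_{j}^\od$, and the
second gives $W_{j}^\ev$, in terms of earlier coefficients. In particular
$W_1=-2\ii Q$.

\begin{definition}[Hierarchy]
Let $(\cdot)_+$ denote the polynomial part in $\lambda$. Set
\[
V_k\coloneqq(\theta_kW)_+,\qquad
\ff_k(Q)\coloneqq\pa V_k-[U,V_k]=-\tfrac14[\sigma,W_{k+1}].
\]
The member with real dispersion relation
$\omega(\lambda)=\sum_{k=0}^n\omega_k\lambda^k$ is
\begin{equation}\label{eq:flow}
\pa_tQ=\sum_{k=0}^n\omega_k\,\ff_k(Q).
\end{equation}
We write $\boldsymbol\omega=(\omega_0,\ldots,\omega_n)$. A \emph{classical
solution} on an interval $I\ni0$ is an odd
$Q\in C(I;B^n)\cap C^1(I;B)$ satisfying~\eqref{eq:flow}.
\end{definition}

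\begin{remark}[Agreement with the P\"oppe polynomials]
Define $\pi_k$ by $W_{k+1}^\od=\ii^{-k-1}\sigma^k\pi_k$, so that
$2\ff_k=(-\ii\sigma)^{k-1}\pi_k$ and $\pi_0=2Q$. From~\eqref{eq:W} we have
$\ii\sigma W_{j+1}^\od=\pa W_j^\od-[Q,W_j^\ev]$ and
$\pa W_j^\ev=[Q,W_j^\od]$. Hence
$\pi_{k+1}=(\pa-\mathrm{ad}_Q\pa^{-1}\mathrm{ad}_Q)\pi_k$ for even $k$. For odd
$k$ the same holds with anticommutators in place of commutators. With $g=2Q$,
this is the recursion in~\cite[Sec.~5]{BM}. So $\pi_k$ is the unique polynomial
of their main theorem.
\end{remark}

\begin{lemma}[Dressing]\label{lem:dress}
Let the coefficients of $\hat M=1+\sum_{l\geqslant1}M_l\lambda^{-l}$ be smooth
in $\bt$ on an open set. Suppose that
\begin{equation}\label{eq:sato}
\pa_k\hat M=\theta_k\sigma\hat M-\hat M\tilde V_k,\qquad0\leqslant k\leqslant n,
\end{equation}
with $\tilde V_k$ polynomial in $\lambda$. Then
$Q\coloneqq\frac\ii2[\sigma,M_1]$ satisfies $\pa_kQ=\ff_k(Q)$, where $\pa$ is
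read as $\pa_1$. Further, $\pa_1^sQ$ is a universal polynomial in
$\sigma,M_1,\ldots,M_{s+1}$.
\end{lemma}
\begin{proof}
Put $\tilde W=\hat M^{-1}\sigma\hat M$. The series
$\hat M^{-1}\pa_k\hat M=\theta_k\tilde W-\tilde V_k$ contains only negative
powers, so $\tilde V_k=(\theta_k\tilde W)_+$. In particular $\tilde V_1=U$.
Also $\pa_k\tilde W=[\tilde V_k,\tilde W]$. The case $k=1$ shows that $\tilde W$
satisfies~\eqref{eq:W}, whence $\tilde W=W$. The coefficient of $\lambda^{-1}$
in $\pa_kW=[V_k-\theta_kW,W]$ is $\pa_kW_1=\frac\ii2[\sigma,W_{k+1}]$, which is
the first claim. The second follows by iterating
$\pa_1M_l=\frac\ii2[\sigma,M_{l+1}]-M_lQ$.
\end{proof}

\section{Hierarchy examples}\label{sec:examples}
\begin{example}[Orders zero to three]
We have $\ff_0=\ii\sigma Q$ and $\ff_1=\pa Q$, and then
\[
\ff_2=-\ii\sigma(\pa^2Q-2Q^3),\qquad
\ff_3=-\pa^3Q+3(\pa Q)Q^2+3Q^2\pa Q .
\]
For $Q$ as in~\eqref{eq:block}, the last two members read
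\[
\ii\pa_tq=\pa^2q-2\eps\,qq^*q,\qquad
\pa_tq=-\pa^3q+3\eps\bigl((\pa q)q^*q+qq^*\pa q\bigr).
\]
\end{example}

Without the symmetry $Q^*=\eps Q$, solitons can become singular in finite time.
This has been known since~\cite{AKNS}. We need a version valid at every order.

\begin{example}[Singular soliton]\label{ex:blowup}
Let $\omega$ have degree $n$. For $\xi\in\R$ put $\lambda_1=\xi+2\ii$ and
$\lambda_2=\xi-\ii$, and write $\vartheta_j=\theta(\bt,\lambda_j)$. Where the
complex matrix $N$ below is invertible, set
\[
N\coloneqq\begin{pmatrix}\ee^{\vartheta_1}&-\ee^{\vartheta_2}\\
\ee^{-\vartheta_1}&\ee^{-\vartheta_2}\end{pmatrix},\qquad
L\coloneqq N\operatorname{diag}(\lambda_1,\lambda_2)N^{-1}.
\]
The columns $N_j$ satisfy $(\lambda_j-L)N_j=0$ and
$\pa_kN_j=\theta_k(\lambda_j)\sigma N_j$. Hence the matrix
$-\pa_kL+(\lambda-L)\theta_k\sigma$ annihilates $N_j$ at $\lambda=\lambda_j$.
It follows that
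$\tilde V_k\coloneqq\bigl(-\pa_kL+(\lambda-L)\theta_k\sigma\bigr)
(\lambda-L)^{-1}$ is a polynomial, and that $\hat M=\lambda(\lambda-L)^{-1}$
satisfies~\eqref{eq:sato} with $M_1=L$. Now take
$\vartheta_j=\frac\ii2(\lambda_jx+\omega(\lambda_j)t)$. By
Lemma~\ref{lem:dress},
\[
Q^\circ\coloneqq\frac{3}{2\cosh\frac32(x+\mu t)}
\begin{pmatrix}0&-\ee^{\vartheta_1+\vartheta_2}\\
\ee^{-\vartheta_1-\vartheta_2}&0\end{pmatrix},
\qquad\mu\coloneqq\frac{\omega(\lambda_1)-\omega(\lambda_2)}{3\ii},
\]
solves~\eqref{eq:flow}. Here $\Im\mu$ is a polynomial in $\xi$ with the same
leading term as $\omega''(\xi)/2$, so we may fix $\xi$ with $\Im\mu\neq0$. Put
$t_*=\pi/(3|\Im\mu|)$. At fixed $t$, the modulus
$|\ee^{\vartheta_1+\vartheta_2}|$ is a constant times $\ee^{-x/2}$. Thus
$Q^\circ$ is a Schwartz function of $x$, and a classical solution in $B_\CC$,
for $0\leqslant t<t_*$. Its supremum norm tends to infinity as $t\uparrow t_*$.
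\end{example}

\section{Global solvability}\label{sec:global}
We now show that Example~\ref{ex:blowup} accounts for every algebra over which
global existence fails.

\begin{theorem}[Main result: characterisation]\label{thm:main}
Let $A$ be a Banach $*$-algebra, let $\eps=\pm1$, and let $\omega$ be a real
polynomial of degree $n\geqslant2$. For equation~\eqref{eq:flow}, with data of
the form~\eqref{eq:block}, the following are equivalent:
\begin{enumerate}
\item[(a)] $A$ is Hermitian;
\item[(b)] Every $q_0\in H^\infty(\R;A)$ is the initial value of a solution
$q\in C^\infty(\R;H^\infty(\R;A))$;
\item[(c)] There is a classical solution in $B_A$ on $[0,\infty)$ for every
datum $q_0=f_1+f_2a$, where $f_1,f_2$ are scalar Schwartz functions and
$a=a^*\in A$.
\end{enumerate}
\end{theorem}

The implication from (a) to (b) is case (D) of the next result.

\begin{theorem}[Global linearisation]\label{thm:lin}
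Consider a regular system, and let $Q_0\in X^\infty$.
\begin{enumerate}
\item[(i)] For large $\kappa$, the Riccati equation~\eqref{eq:riccati} for $Q_0$
has an admissible solution $R$. For every $\bt\in\R^{n+1}$ the Marchenko
equation~\eqref{eq:march} with $b=1$ has exactly one solution. The formula
\begin{equation}\label{eq:recon}
Q(\bt)=\lim_{\lambda\to\ii\infty}\tfrac\ii2\lambda\,[\sigma,M(\bt,\lambda)]
\end{equation}
defines $Q\in C^\infty(\R^{n+1};X^\infty)$, with $Q(0)=Q_0$ and
$\pa_kQ=\ff_k(Q)$ for $0\leqslant k\leqslant n$.
\item[(ii)] Every classical solution of~\eqref{eq:flow} with datum $Q_0$ is a
restriction of $t\mapsto Q(t\boldsymbol\omega)$.
\item[(iii)] For each integer $s\geqslant0$, the map $(\bt,Q_0)\mapsto Q(\bt)$
extends to a continuous map $\R^{n+1}\times X^{s+n+1}\to X^s$. Each datum in
$X^{2n+1}$ generates a unique global classical solution.
\end{enumerate}
\end{theorem}

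Before the proofs we draw two consequences for data without decay.

\begin{corollary}[Bounds independent of the algebra]\label{cor:cstar}
Let $A$ be a unital $C^*$-algebra, and let $q_0\in C_b^\infty(\R;A)$, so that
$q_0$ and all its derivatives are bounded. Then~\eqref{eq:flow} has a unique
solution $q\in C^\infty(\R;C_b^\infty(\R;A))$ with datum $q_0$. Moreover
$\sup_{|t|\leqslant\tau}\|q(t)\|_{C_b^s}$ is bounded by a constant depending
only on $\omega$, $s$, $\tau$ and an upper bound for $\|q_0\|_{C_b^{s+n+2}}$.
The constant does not depend on $A$.
\end{corollary}
\begin{proof}
Apply case (C) to the bounded uniformly continuous functions $\R\to\Mat_2(A)$.
Suppose no such constant exists. Then there are algebras $A_j$ and data
$q_{0,j}$, bounded in $C_b^{s+n+2}$, whose solutions are unbounded in $C_b^s$ on
$[-\tau,\tau]$. The family $(q_{0,j})$ is a single datum in $X^{s+n+1}$ over the
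$C^*$-algebra $\prod_jA_j$. By (iii) its orbit over $[-\tau,\tau]$ is bounded in
$X^s$. The coordinate maps intertwine the flows, by (ii) and density. This is a
contradiction.
\end{proof}

\begin{corollary}[Wiener algebra]\label{cor:wiener}
Let $\mathbb A$ be the algebra of functions $\sum_{\xi\in\R}c_\xi\ee^{\ii\xi x}$
with finite norm $\sum|c_\xi|$. If the coefficients of $q_0$ satisfy
$\sum\jp\xi^3|c_\xi|<\infty$, then the Duhamel form of
$\ii\pa_tq=\pa^2q-2\eps|q|^2q$ has a unique solution $q\in C(\R;\mathbb A)$ with
datum $q_0$.
\end{corollary}
\begin{proof}
A character of $\mathbb A$ takes a value of modulus one at each
$\ee^{\ii\xi x}$, and so respects conjugation. Thus $\mathbb A$ is Hermitian,
and $\Mat_2(\mathbb A)$ with translations falls under case (S). By (iii) with
$s=0$, the solutions with mollified data converge in $\mathbb A$, locally
uniformly in time. The Schr\"odinger group is isometric on $\mathbb A$, so the
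Duhamel formula passes to the limit. Uniqueness follows from Gronwall's
inequality.
\end{proof}

The proofs of the theorems occupy the rest of this section. Steps~1--3 treat the
direct problem and uniqueness. Steps~4 and~5 solve the Marchenko equation.
Steps~6 and~7 analyse its solution, and Step~8 assembles the argument.
\medskip

\emph{Step~1: The Weyl function in two half-planes.}
In Steps~1 and~2 the system is arbitrary, and $Q$ is only assumed to be odd.

\begin{lemma}[Weyl function]\label{lem:weyl}
For $|\Im\lambda|>1+8\|Q\|$, equation~\eqref{eq:riccati} has exactly one odd
solution $R\in B^1$ with $\|R\|\leqslant\frac12$. As an element of $B^1$, it is
holomorphic in $\lambda$ and smooth in $Q\in B$. If $Q\in B^m$, then
$R-S_m=O(\lambda^{-m})$ in these half-planes, uniformly for bounded $\|Q\|_m$.
\end{lemma}
\begin{proof}
The group $\alpha$ is isometric, and $\sigma$ acts as $\pm1$ on $p_\pm B$. Hence
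$\|(\pa-\ii\lambda\sigma)^{-1}\|\leqslant2/|\Im\lambda|$. The map
$R\mapsto(\pa-\ii\lambda\sigma)^{-1}(RQR-Q)$ therefore takes the ball of radius
$\frac12$ into its interior, with Lipschitz constant at most $\frac14$. This
gives the first two claims. By the definition of $\hat R$, with $S=S_m$ we have
\begin{equation}\label{eq:res}
r\coloneqq\pa S-\ii\lambda\sigma S+Q-SQS=O(\lambda^{-m}).
\end{equation}
Now $(\pa-\ii\lambda\sigma)(R-S)=(R-S)QR+SQ(R-S)-r$. Once
$\|S\|\leqslant\frac12$, this yields $\|R-S\|\leqslant3\|r\|$.
\end{proof}

\emph{Step~2: Baker functions and uniqueness.}
Let $\Psi_0=1+R$ be formed from the Weyl function of $Q_0$.

\begin{definition}[Baker function]
A \emph{Baker function} for $(Q_0,\bt)$ is an entire function $\Theta$ with
invertible values in $B$, such that $\Theta^{\pm1}$ have finite order, and
$M\coloneqq\ee^{\theta\sigma}\Psi_0\Theta$ tends to $1$ at infinity in
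$\{|\Im\lambda|\geqslant y\}$ for some $y$.
\end{definition}

\begin{lemma}[Uniqueness]\label{lem:unique}
There is at most one Baker function for $(Q_0,\bt)$. Further, let $Q(t)$ be a
classical solution of~\eqref{eq:flow} with datum $Q_0$, and form $\Psi(t)$ from
its Weyl function. Then the Baker function for $(Q_0,t\boldsymbol\omega)$
exists, and $M=\Delta^{-1}\Psi(t)$ with $\Delta$ even and
$\Delta^{\pm1}=1+O(\lambda^{-1})$. In consequence $Q(t)$ is given
by~\eqref{eq:recon}, and so is determined by $Q_0$.
\end{lemma}
\begin{proof}
For two Baker functions, $\Theta_1^{-1}\Theta_2$ is entire and of finite order.
It equals the corresponding quotient of the functions $M$, and so tends to $1$
in two half-planes. By Lemma~\ref{lem:cauchy}(iii) and Liouville's theorem it is
identically $1$.

Now work on a compact time interval, with $|\Im\lambda|$ large. Put
$V=\sum\omega_kV_k$, so that~\eqref{eq:flow} reads $\pa_tU-\pa V+[U,V]=0$. Set
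$Y=(\pa_t\Psi+\Psi V)\Psi^{-1}$. Conjugating by $\Psi$ and using~\eqref{eq:psi},
we find $\pa_tD-\pa Y+[D,Y]=0$. The odd part of this identity is
$(\pa-\ii\lambda\sigma)Y^\od=[RQ,Y^\od]$, so
$\|Y^\od\|\leqslant\frac14\|Y^\od\|$. Hence $Y$ is even. The even part of
$Y\Psi=\pa_t\Psi+\Psi V$ then gives $Y=V^\ev+RV^\od$.

The series $V-\frac\ii2\omega W$ has only negative powers of $\lambda$.
Multiplying on the left by $1+\hat R$ and taking the even part, we see that the
same is true of $V^\ev+\hat RV^\od-\frac\ii2\omega\sigma$. Since $V^\od$ has
degree at most $n-1$ and $R-S_n=O(\lambda^{-n})$, we obtain
$Y-\frac\ii2\omega\sigma=O(\lambda^{-1})$.

Solve $\pa_t\Phi=V\Phi$ and $\pa_t\Delta=(Y-\frac\ii2\omega\sigma)\Delta$, with
$\Phi(0)=\Delta(0)=1$. Then $\Phi^{\pm1}$ are entire of finite order, and
$\Delta$ is as stated. Both $\Psi(t)\Phi$ and
$\Delta\ee^{\ii t\omega\sigma/2}\Psi_0$ solve the linear equation with
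coefficient $Y$ and initial value $\Psi_0$, so they coincide. Thus
$\Theta=\Phi^{-1}$ is the Baker function. Finally
$\frac\ii2\lambda[\sigma,M]=\ii\lambda\Delta^{-1}\sigma R(t)\to Q(t)$.
\end{proof}

\emph{Step~3: Continuation towards the real axis.}
This is the only step in which the three cases of
Definition~\ref{def:regular} differ.

\begin{proposition}[Direct problem]\label{prop:direct}
Let the system be regular, and let $Q\in X^m$ with $m\geqslant n$. Suppose that
$\kappa$ is large enough, in terms of a bound for $\|Q\|_n$. Then the Weyl
function continues to an admissible function on $\Sigma_{1/2}$, and there
\[
R-S_m=O(\lambda^{n-1-m}).
\]
The estimates are uniform on bounded subsets of $X^m$.
\end{proposition}
\begin{proof}
Take $\kappa\geqslant1+8\|Q\|^2$, and let $\lambda\in\Sigma_{1/2}$ be large. Put
\[
S=S_m,\qquad\gamma=(1-S^2)^{-1/2},\qquad\Lambda=\gamma(1+S),
\]
where $\gamma$ is defined by its power series in $B^1$. Then
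$\Lambda^\sharp=(1-S)\gamma=\Lambda^{-1}$. With $r$ as in~\eqref{eq:res}, we have
$\pa S+(1+S)U=(\theta_1\sigma+SQ)(1+S)+r$. Therefore
\begin{gather*}
\tilde U\coloneqq(\pa\Lambda+\Lambda U)\Lambda^{-1}=\theta_1\sigma+d+\rho,\\
d=(\pa\gamma)\gamma^{-1}+\gamma SQ\gamma^{-1}-\gamma rS\gamma,\qquad
\rho=\gamma r\gamma .
\end{gather*}
Here $\rho=O(\lambda^{-m})$ is odd, and
$d=-\ii\sigma Q^2\lambda^{-1}+O(\lambda^{-2})$ is even. Since $U^\sharp=-U$ and
$\Lambda^\sharp=\Lambda^{-1}$, we have $\tilde U^\sharp=-\tilde U$. So the
convergent Laurent series of $d$ has skew-adjoint coefficients.

On odd elements, $\pa-\mathrm{ad}_d$ generates the group
$\beta_xf=u(x)^{-1}\alpha_x(f)u(x)$, where $u'=\alpha_x(d)u$ and $u(0)=1$. We
claim that
\begin{equation}\label{eq:growth}
\|\beta_xf\|\leqslant C\ee^{|\Im\lambda||x|/2}\|f\|\qquad\text{for odd }f .
\end{equation}
In case (S), $|\Im\lambda|>\kappa/(2\jp\lambda)$. Our choice of $\kappa$ gives
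$\|d\|\leqslant|\Im\lambda|/4$ for large $\lambda$, and Gronwall's inequality
applies. In case (C), we use
$|\Im\lambda^{-j}|\leqslant j|\Im\lambda||\lambda|^{-j-1}$ to get
$\|d+d^*\|\leqslant C|\Im\lambda||\lambda|^{-2}$, while
$\|u(x)^{\pm1}\|\leqslant\exp(\frac12\|d+d^*\||x|)$. In case (D), each term in
the expansion of $d$ contains at least two of the square-integrable factors $S$,
$\pa S$, $Q$, $r$. Hence $\|d\|_{L^1}\leqslant C$, and the functions
$u(x)^{\pm1}$ have supremum norm at most $\ee^C$. This suffices, because odd
elements lie in $L^2\cap C_0$. The claim follows in all cases.

The group $\beta$ commutes with multiplication by $p_\pm$. So,
by~\eqref{eq:growth}, the operator $\pa-\mathrm{ad}_d-\ii\lambda\sigma$ has an
inverse of norm at most $C/|\Im\lambda|$ on odd elements. Now
$\|\rho\|/|\Im\lambda|=O(\lambda^{n-1-m})$ tends to zero. The contraction
principle thus provides an odd solution $\eta=O(\lambda^{n-1-m})$, holomorphic
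in $\lambda$, of
\[
\pa\eta=\ii\lambda\sigma\eta+[d,\eta]-\rho+\eta\rho\eta .
\]
Equivalently,
$\pa(1+\eta)=(\theta_1\sigma+d+\eta\rho)(1+\eta)-(1+\eta)\tilde U$. Hence
$(1+\eta)\Lambda$ satisfies~\eqref{eq:psi} with an even $D$. This property
survives left multiplication by an invertible even element of $B^1$. Put
$\tilde\eta=\gamma^{-1}\eta\gamma$. Then
$(1+\eta)\Lambda=\gamma(1+\tilde\eta S)(1+R)$, where
\[
R\coloneqq(1+\tilde\eta S)^{-1}(S+\tilde\eta)
=S+(1+\tilde\eta S)^{-1}\tilde\eta(1-S^2).
\]
So $R$ solves~\eqref{eq:riccati}, with the stated estimate, on a set
$\Sigma_{1/2}\cap\{|\lambda|>c_m\}$. By Lemma~\ref{lem:weyl} it is the Weyl
function when $|\Im\lambda|$ is large. The upper and lower halves of this set
are connected, so the functions obtained for different $m$ agree. Enlarging
$\kappa$ shrinks $\Sigma_{1/2}$, on which $\jp\lambda^n>\kappa/2$. We may
therefore arrange that $|\lambda|>c_n$ and $\|R\|\leqslant\frac12$ on all of
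$\Sigma_{1/2}$. Uniqueness in Lemma~\ref{lem:weyl} gives $R^\sharp=-R$.

It remains to check the extra condition for $\eps=1$. Let $\varpi$ be a
representation, let $\Im\lambda>0$, and put $q(x)=\varpi(\alpha_x(p_+Q))$. For
$\lambda\in\Sigma_{1/2}$, the function $a(x)=\varpi(\alpha_x(p_+R))$ solves
\[
a'=\ii\lambda a-q+aq^*a .
\]
Let $a_j$ be the solution of this equation with $a_j(-j)=0$. Then
$N=1-a_j^*a_j$ satisfies
\[
N'=2(\Im\lambda)\,a_j^*a_j+Nq^*a_j+a_j^*qN,\qquad N(-j)=1 .
\]
Variation of constants shows that $N\geqslant0$ for $x\geqslant-j$. Thus
$a_j(0)$ exists, has norm at most one, and is holomorphic in the upper
half-plane. For large $\Im\lambda$, Gronwall's inequality gives
$\|a_j(0)-a(0)\|\leqslant\ee^{-(\Im\lambda-2\|Q\|)j}$. By Vitali's theorem,
$a_j(0)$ converges on the whole upper half-plane to a contractive extension of
$\varpi(p_+R)$. The function $\varpi(\alpha_{-x}(p_-R))$ solves the same
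equation with $-q(-x)^*$ in place of $q(x)$, so $\varpi(p_-R)$ extends likewise.
The norm of an odd Hilbert space operator is the larger of the norms of its two
blocks, and the proof is finished.
\end{proof}

\emph{Step~4: The vanishing lemma.}
In the defocusing case, the quadratic form attached to a null pair is only
semi-definite, and may be carried by a singular measure. We therefore use it
only to remove the leading coefficient at infinity, and then iterate.

\begin{lemma}[Vanishing]\label{lem:vanish}
Let $R$ be admissible. In any representation, an $H$-valued pair $(G,F)$ for $P$
with value $0$ is zero.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:pairs}(i) and~\ref{lem:cauchy}(i), both $G$ and $F$ are
$O(\lambda^{-1})$. Hence $w\coloneqq F-G=PG=(1+P)^{-1}PF$ is $O(\lambda^{-2})$
on $\cOm_3\cap\cSi_1$. Put $F_1=(2\pi\ii)^{-1}\int_{\Gamma_1}w\,\rd s$; the
integral over $\Gamma_3$ is the same. Then
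\begin{equation}\label{eq:moments}
F=-\Cc_1[w],\quad G=-\Cc_3[w],\quad
\lambda F=F_1-\Cc_1[sw],\quad\lambda G=F_1-\Cc_3[sw].
\end{equation}
In particular $\lambda F\to F_1$ in $\cSi_2$. We first show that $F_1=0$.

The inner product being linear in its first argument, consider
\[
f(\lambda)\coloneqq\bigl\langle\Xi(\lambda)F(\lambda),F(\bar\lambda)\bigr\rangle .
\]
This is holomorphic and $O(\lambda^{-2})$ on $\cSi_2$. Also
$y^2f(\ii y)\to-\|F_1\|^2$ as $y\to\infty$. Let $\Gamma^+$ be the upper branch
of $\Gamma_2$, traversed from left to right. For $y>2\kappa$ the residue theorem
gives
\begin{equation}\label{eq:poisson}
\pi f(\ii y)=\int_{\Gamma^+}f(\lambda)\,\frac{y\,\rd\lambda}{\lambda^2+y^2}.
\end{equation}
Put $\phi=\ee^{-\theta\sigma}G$, which is holomorphic and $O(\lambda^{-1})$ on
$\cOm_2$. We use $F=(1+P)G$, the identities~\eqref{eq:Pid}, and
$\overline{\theta(\bar\lambda)}=-\theta(\lambda)$. On $\Gamma^+$ they give
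\[
f(\lambda)=\bigl\langle(1+\eps R)(1-R)^{-1}\phi(\lambda),
\phi(\bar\lambda)\bigr\rangle .
\]
If $\eps=-1$, the operator here is the identity. Moving $\Gamma^+$ to the real
axis shows that~\eqref{eq:poisson} is non-negative. If $\eps=1$, replace $R$ in
this expression by $R_\delta(\lambda)=(1-\delta)R(\lambda+\ii\delta)$, with
$0<\delta<1$. This function is holomorphic on the closed upper half-plane, with
norm at most $1-\delta$, so the contour can again be moved to the real axis.
There the real part of $(1+R_\delta)(1-R_\delta)^{-1}$ is
\[
(1-R_\delta^*)^{-1}(1-R_\delta^*R_\delta)(1-R_\delta)^{-1}\geqslant0 .
\]
On $\Gamma^+$ we have $\|R_\delta\|\leqslant\frac12$, so we may let
$\delta\to0$ there by dominated convergence. For both signs we conclude that
$\Re f(\ii y)\geqslant0$. Hence $F_1=0$.

By~\eqref{eq:moments} and Lemma~\ref{lem:cauchy}(i), $(\lambda G,\lambda F)$ is
again a pair with value $0$. Write
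\[
|(G,F)|_p\coloneqq\sup_{\Gamma_1}\jp\lambda^p\|G\|
+\sup_{\Gamma_3}\jp\lambda^p\|F\| .
\]
Recall that $P=O(\lambda^{-1})$. The last two formulae in~\eqref{eq:moments},
followed by the first two, give
\[
|(\lambda G,\lambda F)|_0\leqslant C\,|(G,F)|_{1/2}\leqslant C'\,|(G,F)|_0,
\]
with $C'$ independent of the pair. Iterating, we obtain
$|\lambda|^j\|G(\lambda)\|\leqslant(C')^j|(G,F)|_0$ on $\Gamma_1$ for every $j$.
So $G$ vanishes on the part of $\Gamma_1$ where $|\lambda|>C'$. As $G$ is
entire, $G=0$, and then $F=0$.
\end{proof}

\emph{Step~5: A Fredholm alternative over Hermitian algebras.}

\begin{proposition}[Solvability]\label{prop:solve}
Let $B$ be Hermitian and $R$ admissible. For every $\bt$, the operator
$\id+\Kc$ is invertible on $C_b(\Gamma;B)$. The solution of~\eqref{eq:march} is
a pair for $P$ with value $b$.
\end{proposition}
\begin{proof}
First, $\id+\Kc$ is injective on $C_b(\Gamma;H)$ in every representation. Indeed,
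let $(E,M)$ solve the homogeneous equation. By Lemma~\ref{lem:pairs}(ii), and
Lemma~\ref{lem:vanish} applied to $-R$, it is a pair with value $0$. It then
vanishes by Lemma~\ref{lem:vanish} applied to $R$.

Write $(\Kc Z)(\lambda)=\int_\Gamma k(\lambda,s)Z(s)\,|\rd s|$. The map
$\lambda\mapsto k(\lambda,\cdot)$ is continuous into $L^1(\Gamma;B)$, and it
vanishes at infinity by Lemma~\ref{lem:cauchy}(i). A partition of unity
therefore gives
\[
k(\lambda,s)=k_0(\lambda,s)+\sum_{j=1}^N\varphi_j(\lambda)f_j(s),\qquad
\sup_\lambda\|k_0(\lambda,\cdot)\|_{L^1}\leqslant\tfrac12,
\]
with scalar $\varphi_j\in C_c(\Gamma)$ and $f_j\in L^1(\Gamma;B)$. Let $\Kc_0$
have kernel $k_0$, and define $\psi_j=(\id+\Kc_0)^{-1}(\varphi_j1)$ by the
Neumann series. Define maps between $B^N$ and $C_b(\Gamma;B)$ by
\[
\psi(b_1,\ldots,b_N)=\sum_j\psi_jb_j,\qquad
(\ell Z)_j=\int_\Gamma f_jZ\,|\rd s| .
\]
All these operators commute with right multiplication by $B$. Hence
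\[
\id+\Kc=(\id+\Kc_0)(\id+\psi\ell),
\]
and $\id+\ell\psi$ is left multiplication by a matrix $\mathsf m\in\Mat_N(B)$.
Representations are contractive, so the same factorisation holds in each of
them. Suppose that $\varpi(\mathsf m)z=0$ with $z\in H^N$. Then
$(\id+\psi\ell)\psi z=0$, so $\psi z=0$, and $z=-\ell\psi z=0$. By
Lemma~\ref{lem:test}, $\mathsf m$ has a left inverse $\mathsf m'$. Then
$\id-\psi\mathsf m'\ell$ is a left inverse of $\id+\psi\ell$. So $\id+\Kc$ is
left invertible.

This applies to $\tau R$ for $0\leqslant\tau\leqslant1$. We obtain a
norm-continuous path of left invertible operators, from $\id$ to $\id+\Kc$. In a
Banach algebra, the invertible elements are open and closed among the left
invertible ones. Hence $\id+\Kc$ is invertible, and so is its counterpart for
$-R$. By Lemma~\ref{lem:pairs}(i), every $B$-valued pair for $-P$ with value $0$
therefore vanishes. Lemma~\ref{lem:pairs}(ii) now gives the last claim.
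\end{proof}

\emph{Step~6: Symmetry, expansion and continuity.}
From here on the system is regular. We take $R$ from
Proposition~\ref{prop:direct}, applied to $Q_0$, and we let $(E,M)$ be the pair
with value $1$.

\begin{lemma}[Properties of the factors]\label{lem:factors}
Let $Q_0\in X^m$ with $m\geqslant n+1$.
\begin{enumerate}
\item[(i)] We have $E^{-1}=E^\sharp$ and $M^{-1}=M^\sharp\Xi$. The function
$\Theta=\ee^{-\theta\sigma}E$ is the Baker function for $(Q_0,\bt)$. In
particular $M$ does not depend on $\kappa$.
\item[(ii)] On $\cSi_2$, locally uniformly in $\bt$,
\[
M=1+\sum_{l=1}^{m-n}M_l\lambda^{-l}+o(\lambda^{n-m}),\qquad M_1^\sharp=-M_1 .
\]
\item[(iii)] These coefficients $M_l$ are continuous functions of
$(\bt,Q_0)\in\R^{n+1}\times X^m$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By~\eqref{eq:Pid}, $M^\sharp\Xi M=E^\sharp E$ on $\Gamma_2$. The two sides
define an entire function which tends to $1$, so both equal $1$. Near infinity,
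in $\cOm_2$ and $\cSi_2$ respectively, $E$ and $M$ are invertible. The left
inverses are two-sided there, and hence everywhere by analytic continuation. On
$\cSi_2$ we have $\Theta=\Psi_0^{-1}\ee^{-\theta\sigma}M$, while $\Theta^{\pm1}$
are bounded on $\cOm_2$. Thus $\Theta^{\pm1}$ have finite order.

(ii) Put $\nu=m-n+1$. Choose $b_1,\ldots,b_{\nu-1}$ successively so that
\[
T\coloneqq\exp\sum_{l=1}^{\nu-1}b_l(\lambda-4\ii\kappa)^{-l}
=1+S_m+O(\lambda^{-\nu}).
\]
Each $b_l$ is a polynomial in $R_1,\ldots,R_l$. On $\cOm_3$ the functions
$T^{\pm1}$ are holomorphic and equal to $1+O(\lambda^{-1})$. Set
\begin{equation}\label{eq:v}
v\coloneqq\ee^{\theta\sigma}\Psi_0T^{-1}\ee^{-\theta\sigma},\qquad
\tilde E\coloneqq\ee^{\theta\sigma}T\ee^{-\theta\sigma}E .
\end{equation}
Then $M=v\tilde E$. By Proposition~\ref{prop:direct}, $v-1=O(\lambda^{-\nu})$ on
$\cOm_3\cap\cSi_1$. Lemma~\ref{lem:cauchy}(ii) gives $M=1-\Cc_1[(v-1)\tilde E]$.
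Insert the identity
\[
\frac1{s-\lambda}=-\sum_{l=1}^{\nu-1}\frac{s^{l-1}}{\lambda^{l}}
+\frac{(s/\lambda)^{\nu-1}}{s-\lambda}.
\]
By Lemma~\ref{lem:cauchy}(i) we obtain the expansion, with remainder
$O(|\lambda|^{-\nu}\log|\lambda|)$ and
\begin{equation}\label{eq:Ml}
M_l=\frac1{2\pi\ii}\int_{\Gamma_1}s^{l-1}(v-1)\tilde E\,\rd s .
\end{equation}
Since $\Xi=1+O(\lambda^{-2})$, part (i) gives $M_1^\sharp=-M_1$.

(iii) Along a convergent sequence of points $(\bt,Q_0)$ we may use a single
$\kappa$. The functions $R$ are uniformly $O(\lambda^{-1})$. They converge for
large $|\Im\lambda|$ by Lemma~\ref{lem:weyl}, and so locally uniformly on
$\Sigma_{1/2}$ by Vitali's theorem. Thus $\jp\lambda^{1/2}P$ converges uniformly
on $\Gamma$, and $\Kc$ converges in norm by Lemma~\ref{lem:cauchy}(i). By
Proposition~\ref{prop:solve}, the solutions $Z$ converge uniformly. The
integrands in~\eqref{eq:Ml} converge pointwise and are uniformly $O(s^{-2})$, so
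the $M_l$ converge.
\end{proof}

\begin{remark}[Grassmannian flow]
Let $\Oc_+$ consist of the $B$-valued holomorphic functions on $\Omega_3$ that
decay on each $\cOm_c$ with $c<3$. Let $\Oc_-$ consist of those on $\Sigma_1$
that decay on each $\cSi_c$ with $c>1$. By Lemma~\ref{lem:cauchy}, the analogous
space $\Oc$ on $\Omega_3\cap\Sigma_1$ equals $\Oc_+\oplus\Oc_-$. The submodule
$\mathcal W(\bt)=\ee^{\theta\sigma}\Psi_0\Oc_+$ moves linearly. We have
$\mathcal W(\bt)=(1+P)\Oc_+=M\Oc_+$ and $M\Oc_-=\Oc_-$, so that
$\Oc=\mathcal W(\bt)\oplus\Oc_-$. Hence $\mathcal W(\bt)$ is a graph over
$\Oc_+$ for every $\bt$. In this sense the flow remains in one coordinate patch
of the Grassmannian.
\end{remark}

\emph{Step~7: Time derivatives.}

\begin{lemma}[Evolution of the exterior factor]\label{lem:time}
If $Q_0\in X^\infty$, then all $M_l$ are smooth in $\bt$, and the series
$\hat M=1+\sum M_l\lambda^{-l}$ satisfies~\eqref{eq:sato}.
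\end{lemma}
\begin{proof}
Use~\eqref{eq:v} with $\nu=n+2$. Then
$\pa_kv=\theta_k[\sigma,v]=O(\lambda^{-2})$ on $\Gamma_2$, locally uniformly in
$\bt$. For two times $\bt$ and $\bt'$, on $\Gamma_2$ we have
\[
M(\bt)^{-1}M(\bt')-\tilde E(\bt)^{-1}\tilde E(\bt')
=M(\bt)^{-1}\bigl(v(\bt')-v(\bt)\bigr)\tilde E(\bt').
\]
By Lemma~\ref{lem:cauchy}(ii), in $\Sigma_2$ the function
$1-M(\bt)^{-1}M(\bt')$ is the Cauchy integral of the right-hand side. On
$\Gamma_2$, the function $\tilde E(\bt')$ is locally uniformly bounded and
pointwise continuous in $\bt'$. So we may form difference quotients and use
dominated convergence. In $\Sigma_2$ this gives
\[
M^{-1}\pa_kM=-\Cc_2\bigl[M^{-1}(\pa_kv)\tilde E\bigr]=\Cc_2[G-F],
\]
where, with $\tilde V_k\coloneqq(\theta_k\hat M^{-1}\sigma\hat M)_+$,
\[
F\coloneqq\theta_kM^{-1}\sigma M-\tilde V_k,\qquad
G\coloneqq\theta_k\tilde E^{-1}\sigma\tilde E-\tilde V_k .
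\]
By Lemma~\ref{lem:factors}(ii), $F=O(\lambda^{-1})$ on $\cSi_2$. Since
$F-G=O(\lambda^{-2})$ on $\Gamma_2$, the function $\lambda G$ is bounded on
$\Gamma_2$. It is then bounded on $\cOm_2$, by Lemma~\ref{lem:cauchy}(iii). Now
Lemma~\ref{lem:cauchy}(ii) yields $M^{-1}\pa_kM=F$, that is,
$\pa_kM=\theta_k\sigma M-M\tilde V_k$. Integrate this in $t_k$ and compare the
expansions at infinity. We find that each $M_l$ is continuously differentiable,
and that~\eqref{eq:sato} holds. That equation expresses $\pa_kM_l$ as a
polynomial in $\sigma$ and finitely many $M_j$. Smoothness follows by induction.
\end{proof}

\emph{Step~8: Proofs of the theorems.}

\begin{proof}[Proof of Theorem~\ref{thm:lin}]
Propositions~\ref{prop:direct} and~\ref{prop:solve} provide $R$ and the unique
solution of~\eqref{eq:march}. By Lemma~\ref{lem:factors}, the
limit~\eqref{eq:recon} is $Q=\frac\ii2[\sigma,M_1]$. It is odd and satisfies
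$Q^\sharp=-Q$, so $Q^*=\eps Q$. At $\bt=0$ the Baker function is $1$, so
$M=\Psi_0$ and $Q(0)=Q_0$. By Lemmas~\ref{lem:time} and~\ref{lem:dress}, $Q$ is
a smooth $B$-valued function, and $\pa_kQ=\ff_k(Q)$ with $\pa$ read as $\pa_1$.

We must identify $\pa_1$ with $\pa$. The curve $x\mapsto\alpha_xQ_0$ is a
classical solution for $\omega(\lambda)=\lambda$, with Weyl function
$\alpha_xR$. By Lemma~\ref{lem:unique},
$\alpha_x\Psi_0=\Delta\ee^{x\theta_1\sigma}\Psi_0\Theta_x$. Here $\Theta_x$ is a
Baker function, and $\Delta$ is even and tends to $1$. Apply $\alpha_x$ to
$M(\bt)=\ee^{\theta\sigma}\Psi_0\Theta(\bt)$ to obtain
\[
\Delta^{-1}\alpha_xM(\bt)
=\ee^{(\theta+x\theta_1)\sigma}\,\Psi_0\,\Theta_x\,\alpha_x\Theta(\bt).
\]
Let $\bt_x$ denote $\bt$ with $t_1$ increased by $x$. The last identity shows
that $\Theta_x\alpha_x\Theta(\bt)$ is the Baker function for $(Q_0,\bt_x)$, and
that $M(\bt_x)=\Delta^{-1}\alpha_xM(\bt)$. As $\Delta$ commutes with $\sigma$,
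formula~\eqref{eq:recon} gives $Q(\bt_x)=\alpha_xQ(\bt)$. Hence
$\pa^jQ=\pa_1^jQ$ for all $j$, and $Q$ is smooth with values in $X^\infty$. This
proves (i). Part (ii) follows from Lemma~\ref{lem:unique}.

For (iii), let $m=s+n+1$. For smooth data and $j\leqslant s$,
Lemma~\ref{lem:dress} expresses $\pa^jQ$ as a polynomial in
$\sigma,M_1,\ldots,M_{s+1}$. By Lemma~\ref{lem:factors}(iii), these polynomials
are continuous on $\R^{n+1}\times X^m$. Since $X^\infty$ is dense and $\pa$ is
closed, we obtain the continuous extension. When $s=n$, we may pass to the limit
in the time-integrated form of~\eqref{eq:flow}. The limit is a classical
solution, and it is unique by Lemma~\ref{lem:unique}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Case (D) of Theorem~\ref{thm:lin} shows that (a) implies (b), and (b) clearly
implies (c). Suppose that (a) fails. Then some $a=a^*$ has a spectral value
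$\zeta\notin\R$. Let $q^\circ$ and $r^\circ$ be the upper and lower entries of
$Q^\circ$ in Example~\ref{ex:blowup}, at $t=0$. Since $\zeta\neq\bar\zeta$,
there are Schwartz functions $f_1$ and $f_2$ with
\[
f_1+\zeta f_2=q^\circ,\qquad f_1+\bar\zeta f_2=\eps\,\overline{r^\circ}.
\]
Assume that $q_0=f_1+f_2a$ generates a classical solution $Q$ on $[0,t_*]$.

Let $z\in A$ be invertible and commute with $a$. Then $zQz^{-1}$ is a classical
solution with the same datum. By Lemma~\ref{lem:unique}, which requires no
symmetry, it equals $Q$. Any element commuting with $a$ becomes invertible on
adding a large scalar. So the entries of $Q$ take their values in the bicommutant
of $a$. This is a commutative unital Banach algebra in which $a-\zeta$ is not
invertible. It therefore has a character $\chi$ with $\chi(a)=\zeta$.

Applying $\chi$ entrywise, we obtain a classical solution $\chi(Q)$ in $B_\CC$
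on $[0,t_*]$. Its initial entries are $\chi(q_0)=q^\circ$ and
$\chi(\eps q_0^*)=\eps(\bar f_1+\zeta\bar f_2)=r^\circ$. By
Lemma~\ref{lem:unique}, $\chi(Q)=Q^\circ$ on $[0,t_*)$. But $\chi(Q)$ is bounded
on this interval and $Q^\circ$ is not. Hence (c) fails.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
The polynomial fields of~\cite{BM} are the same in every algebra.
Theorem~\ref{thm:main} shows that their global solvability is governed by one
spectral property of the algebra, whatever the sign and the order
$n\geqslant2$. Several questions remain open.
(i) For $n\geqslant3$ and data without decay, we have treated only
$C^*$-algebras. The proof extends to any Hermitian system in which the growth
estimate~\eqref{eq:growth} holds. Which systems have this property?
(ii) The bounds in Corollary~\ref{cor:cstar} come from an indirect argument.
What is their true growth in time?
(iii) Can the three derivatives in Corollary~\ref{cor:wiener} be removed?
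(iv) The negative order members in~\cite{BM}, beginning with the sine-Gordon
equation, have dispersion relations with a pole at $\lambda=0$. Our contours
enclose this point, so the argument does not apply as it stands. Does the
Hermitian property characterise global solvability there too?

\end{document}
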